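\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\uqgh}{U_q(\widehat{\mathfrak g})}
\newcommand{\uqsl}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\bl}{\bullet}
\newcommand{\wh}{\circ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Dorey's Rule for the $q$-Characters\\ of Simply-Laced Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simple Lie algebra of simply-laced type. Young and Zegers showed that Dorey's fusing rule, with its fusing angles, decides whether the monomial $1$ occurs in the $q$-character of a tensor product of three fundamental representations of $\uqgh$. We give a short, uniform proof. Restriction to $\uqsl$ shows that $1$ occurs exactly when the highest monomial is a product of non-negative powers of the root monomials $A_{j,c}$. The exponents in such a product are inner products of weights with roots, and their signs can be read off in the Coxeter plane.
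\end{abstract}

\section{Introduction}

\subsection{Background}

The affine Toda field theory attached to a simply-laced simple Lie algebra $\g$ has one particle for each node of the Dynkin diagram $I$. Its three-point couplings were tabulated in \cite{BCDS}, and Dorey \cite{D} found a description of them in terms of the root system.

Let $\alpha_i$, $\lambda_i$ and $s_i$ ($i\in I$) be the simple roots, the fundamental weights and the simple reflections, and let $W$ be the Weyl group. The inner product is normalized so that $\ip{\alpha_i}{\lambda_j}=\delta_{ij}$, and $i\sim j$ means that $i$ and $j$ are adjacent. Choose a two-colouring $I=I_\bl\sqcup I_\wh$ and put
\begin{equation}
w_\bl=\prod_{i\in I_\bl}s_i,\qquad w_\wh=\prod_{i\in I_\wh}s_i,\qquad w=w_\wh w_\bl .
\end{equation}
The order of the Coxeter element $w$ is the Coxeter number $h$. In the form given by Braden \cite{Br}, Dorey's rule says that the particles $i_1,i_2,i_3$ couple exactly when
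\begin{equation}\label{dorey}
w^{n_1}\lambda_{i_1}+w^{n_2}\lambda_{i_2}+w^{n_3}\lambda_{i_3}=0
\end{equation}
for some integers $n_1,n_2,n_3$. The fusing angles are the angles between the projections of these three vectors to the Coxeter plane.

The same rule governs the fundamental representations $V_{i,a}$ ($i\in I$, $a\in\Cx$) of the quantum affine algebra $\uqgh$. For homomorphisms between modules, this was shown type by type by Chari and Pressley \cite{CP96} in the classical cases and by Oh and Scrimshaw \cite{OS} in the exceptional ones. Fujita \cite{Fu} has studied tensor products of two fundamental representations uniformly, using graded quiver varieties. For $q$-characters, Young and Zegers \cite[Theorem 3.1]{YZ} proved that the monomial $1$ occurs in $\chi_q(V_{i_1,a_1}\otimes V_{i_2,a_2}\otimes V_{i_3,a_3})$ if and only if (\ref{dorey}) has a solution whose angles match the rapidities $a_k$. Their theorem is the subject of this paper, and is restated in full as theorem \ref{main}.

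\subsection{Motivations and Outline}

The proof in \cite{YZ} first reduces the problem to finding a quadratic monomial in one fundamental $q$-character. This reduction uses the lowest monomial, a bound on supports, right-negativity and a duality of $q$-characters. Necessity of the rule is then deduced from the Frenkel--Mukhin algorithm. For sufficiency, a difference equation is solved recursively, the solution is shown to be non-negative by comparison with an auxiliary sequence of monomials, and that sequence is modified so as to reach the quadratic monomial.

Two changes make most of this unnecessary. First, we stay in the tensor product and remove one root monomial at a time, from whichever factor permits it. We never need to know which monomials of the factors multiply to $1$. Second, we solve the difference equation in closed form. One formula then gives both directions of the theorem, and positivity comes down to the fact that a root is either positive or negative. From representation theory we use only the basic properties (Q1)--(Q3) below.

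Several ingredients come from earlier work. From \cite{YZ} we take the labelling of Coxeter orbits by a two-coloured grid, the observation that root monomials correspond to linear relations among these labels, and the ideas of lowering row by row and of checking positivity from the two ends of the grid. The inner products in our formula are the coefficients of the inverse quantum Cartan matrix, as computed by Hernandez and Leclerc \cite[Proposition 2.1]{HL}. They already appear in Dorey's S-matrices, and their signs are known \cite{D,Fu}. The first assertion of proposition \ref{green} is a version of the known description of blocks \cite{CM,KKOP,FO}. For certain standard modules, proposition \ref{occurs} is contained in \cite[Remark 9.9]{HL}, where it comes from quiver varieties; see also \cite{LP} and, for type $A$, \cite{BC}. None of these results is assumed here: we prove what we use.

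Section \ref{qchar} contains the representation theory. In section \ref{cox} we state and prove the theorem, and in section \ref{outlook} we note what the argument gives for more than three factors. Throughout, $q\in\Cx$ is not a root of unity. We fix a value of $\log q$ in order to define real powers of $q$.

\section{Quantum Affine Algebras and $q$-characters}\label{qchar}

\subsection{Representations and Characters}

The $q$-character $\chi_q(V)$ of a finite-dimensional $\uqgh$-module of type 1 is a Laurent polynomial in variables $Y_{i,a}$, $i\in I$, $a\in\Cx$ \cite{FR}. The \emph{root monomials} are
\begin{equation}
A_{j,c}=Y_{j,cq^{-1}}Y_{j,cq}\prod_{i\sim j}Y_{i,c}^{-1}.
\end{equation}
They are multiplicatively independent: in a product of non-zero powers of distinct root monomials, a factor $A_{j,cq^t}$ with $t\in\Z$ minimal contributes a power of $Y_{j,cq^{t-1}}$ that nothing can cancel.

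By a \emph{$j$-string} we mean a sum of $\ell+1\geq2$ monomials of the form
\begin{equation}\label{string}
Y_{j,c}Y_{j,cq^{-2}}\cdots Y_{j,cq^{2-2\ell}}
\Big(1+\sum_{p=1}^{\ell}A_{j,cq}^{-1}A_{j,cq^{-1}}^{-1}\cdots A_{j,cq^{3-2p}}^{-1}\Big).
\end{equation}
The prefactor is its \emph{leading term}. We use the following standard facts.

\begin{enumerate}
\item[(Q1)] The coefficients of a $q$-character are non-negative, and $\chi_q(V\otimes V')=\chi_q(V)\chi_q(V')$.
\item[(Q2)] The monomial $Y_{i,a}$ occurs in $\chi_q(V_{i,a})$, and every monomial of $\chi_q(V_{i,a})$ is $Y_{i,a}$ times a product of factors $A_{j,c}^{-1}$.
\item[(Q3)] For each $j\in I$, the polynomial $\chi_q(V_{i,a})$ is a sum, with repetitions allowed, of products $NS_1\cdots S_p$ ($p\geq0$), where the $S$'s are $j$-strings and $N$ is a monomial involving none of the variables $Y_{j,c}$.
\end{enumerate}

Here (Q1) is from \cite{FR}, and (Q2) is \cite[Theorem 4.1]{FM}; see also \cite[Theorem 3.2]{H}. Property (Q3) is the decomposition into irreducible characters of the $j$-th copy of $\uqsl$ (\cite[\S3]{FM}, \cite[Proposition 3.9]{H}), combined with the fact that every irreducible $\uqsl$ character is a product of strings \cite{CP91,FR}.

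\subsection{Lowering in a tensor product}

Fix $b\in\Cx$. When the second subscript is an integer, $Y_{i,r}$, $A_{i,r}$ and $V_{i,r}$ will stand for $Y_{i,bq^r}$, $A_{i,bq^r}$ and $V_{i,bq^r}$. We say that a monomial \emph{contains} a variable if that variable has positive exponent in it.

\begin{lemma}\label{lower}
Let $r<t$, and let $m$ be a monomial of $\chi_q(V_{i,r})$ which is $Y_{i,r}$ times a product of factors $A_{l,s}^{-1}$ with $s\leq t$. If $m$ contains $Y_{j,t-1}$, then $mA_{j,t}^{-1}$ occurs in $\chi_q(V_{i,r})$.
\end{lemma}

\begin{proof}
Take a summand $NS_1\cdots S_p$ in (Q3) in which $m$ occurs, and write $m=N\sigma_1\cdots\sigma_p$ with $\sigma_k$ a term of $S_k$. Let $m^+$ be the product of $N$ and the leading terms. It also occurs in $\chi_q(V_{i,r})$, so by (Q2) it is $Y_{i,r}$ times a product of factors $A^{-1}$. As $m$ is $m^+$ times further such factors, independence shows that those of $m^+$ are among those of $m$. Neither $Y_{i,r}$ nor any $A_{l,s}^{-1}$ with $s\leq t$ contains $Y_{j,t+1}$. So $m^+$ does not contain $Y_{j,t+1}$, and therefore no leading term does.

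Some $\sigma_k$ contains $Y_{j,t-1}$. By (\ref{string}), so does the leading term of $S_k$. Since that term does not contain $Y_{j,t+1}$, the string $S_k$ has $c=bq^{t-1}$. The only term of (\ref{string}) containing $Y_{j,c}$ is the leading one. Hence $\sigma_k$ is the leading term of $S_k$, and $\sigma_kA_{j,t}^{-1}$ is the next. Thus $mA_{j,t}^{-1}$ occurs in $NS_1\cdots S_p$.
\end{proof}

By (Q1) and (Q2), the monomial $1$ can occur in the $q$-character of a tensor product of fundamental representations only if the product of their highest monomials is a product of root monomials. The lemma gives the converse.

\begin{proposition}\label{occurs}
If $Y_{i_1,r_1}\cdots Y_{i_n,r_n}=A_{j_1,t_1}\cdots A_{j_L,t_L}$, then the monomial $1$ occurs in $\chi_q(V_{i_1,r_1}\otimes\dots\otimes V_{i_n,r_n})$.
\end{proposition}

\begin{proof}
Number the root monomials so that $t_1\leq\dots\leq t_L$. We remove them in this order. Before step $p$ we shall have a monomial $m_k$ of each $\chi_q(V_{i_k,r_k})$, with
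\[
m_1\cdots m_n=A_{j_p,t_p}\cdots A_{j_L,t_L}.
\]
Initially $m_k=Y_{i_k,r_k}$. The right-hand side contains $Y_{j_p,t_p-1}$, because $t_p$ is minimal. So some $m_k$ contains this variable, and step $p$ replaces that $m_k$ by $m_kA_{j_p,t_p}^{-1}$.

Lemma \ref{lower} justifies this step. Indeed, all factors $A_{l,s}^{-1}$ used so far have $s\leq t_p$. Moreover, if $p'\leq p$ is the first step at which the index $k$ was chosen, then $Y_{i_k,r_k}=Y_{j_{p'},t_{p'}-1}$, and so $r_k<t_p$. After step $L$ we have $m_1\cdots m_n=1$, and (Q1) completes the proof.
\end{proof}

\section{Coxeter orbits and $q$-characters}\label{cox}

We assume that $\g$ has rank at least $2$, so that $h\geq3$.\footnote{For $\mathfrak{sl}_2$ the Coxeter plane degenerates, and both conditions in theorem \ref{main} always fail. Every monomial of a three-fold product has odd degree, and three vectors $\pm\lambda_1$ cannot sum to zero.} We use two classical facts about Coxeter elements, both of which have uniform proofs (\cite{St}, \cite[Ch.~V, \S6]{Bo}). First, the kernel $\Pi$ of $w+w^{-1}-2\cos(2\pi/h)$ in the real span of the weights is a plane, the \emph{Coxeter plane}, which $w$ rotates through $2\pi/h$. Second, there are numbers $x_i>0$ with
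\begin{equation}\label{PF}
\sum_{i\sim j}x_i=2\cos(\pi/h)\,x_j\qquad(j\in I).
\end{equation}
Let $P$ be the orthogonal projection onto $\Pi$. Let $\theta(\mu,\nu)\in(-\pi,\pi]$ be the angle from $P\mu$ to $P\nu$, oriented so that $\theta(\mu,w\mu)=2\pi/h$. Fix any vector $\lambda$ with $P\lambda\neq0$.

\begin{theorem}[Young--Zegers \cite{YZ}]\label{main}
For $i_1,i_2,i_3\in I$ and $a_1,a_2,a_3\in\Cx$, these two conditions are equivalent:
\begin{enumerate}
\item[i)] the monomial $1$ occurs in $\chi_q(V_{i_1,a_1}\otimes V_{i_2,a_2}\otimes V_{i_3,a_3})$;
\item[ii)] for some $n_1,n_2,n_3\in\Z$ and $a\in\Cx$,
\[
\sum_{k=1}^3w^{n_k}\lambda_{i_k}=0\qquad\text{and}\qquad
a_k=a\,q^{\frac h\pi\theta(\lambda,\,w^{n_k}\lambda_{i_k})}\quad(k=1,2,3).
\]
\end{enumerate}
\end{theorem}

For example, in type $A_2$ the relation $\lambda_1+w\lambda_1+w^2\lambda_1=0$ will correspond to the identity $Y_{1,0}Y_{1,2}Y_{1,4}=A_{1,1}A_{2,2}A_{1,3}$. The procedure of proposition \ref{occurs} lowers the first factor twice and the second once, and ends at $Y_{2,3}^{-1}\cdot Y_{2,3}Y_{1,4}^{-1}\cdot Y_{1,4}=1$.

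\medskip

We begin by labelling the Coxeter orbits as in \cite{YZ}. Call a node $(i,r)\in I\times\Z$ \emph{black} if $i\in I_\bl$ and $r$ is even, or if $i\in I_\wh$ and $r$ is odd. Call it \emph{white} otherwise. For black $(i,r)$ and white $(j,t)$ put
\begin{equation}
y_{i,r}=w^{\lceil r/2\rceil}\lambda_i,\qquad \beta_{j,t}=y_{j,t-1}-y_{j,t+1}.
\end{equation}
Thus $wy_{i,r}=y_{i,r+2}$ and $y_{i,r+2h}=y_{i,r}$. Define $u_t\in W$ by $u_{2n}=w^n$ and $u_{2n+1}=w^nw_\wh$. If $(i,t)$ is black and $(j,t)$ is white, then
\begin{equation}\label{chamber}
y_{i,t}=u_t\lambda_i,\qquad y_{j,t-1}=u_t\lambda_j,\qquad y_{j,t+1}=u_ts_j\lambda_j,\qquad \beta_{j,t}=u_t\alpha_j .
\end{equation}
It suffices to check this for $t=0,1$, where it holds because $s_i\lambda_j=\lambda_j-\delta_{ij}\alpha_j$. In particular, each $\beta_{j,t}$ is a root. Since $\lambda_j+s_j\lambda_j=\sum_{i\sim j}\lambda_i$ and $\ip{\lambda_i}{\alpha_j}=\delta_{ij}$, we obtain
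\begin{gather}
y_{j,t-1}+y_{j,t+1}=\sum_{i\sim j}y_{i,t},\label{mesh}\\
\ip{y_{i,r}}{\beta_{j,r}}=0,\qquad \ip{y_{i,r}}{\beta_{j,r+1}}=\delta_{ij},\label{dual}
\end{gather}
each identity holding whenever its terms are defined.

The second index measures the angle in $\Pi$. To see this, let $e_r=\sum_ix_iy_{i,r}$, summed over the $i$ for which $(i,r)$ is black. This vector is non-zero by (\ref{chamber}). By (\ref{PF}) and (\ref{mesh}),
\[
e_{r-1}+e_{r+1}=2\cos(\pi/h)\,e_r .
\]
It follows that $(w+w^{-1})e_r=e_{r+2}+e_{r-2}=2\cos(2\pi/h)e_r$, so $e_r\in\Pi$. It also follows that $e_r$ bisects the angle between $e_{r-1}$ and $e_{r+1}=we_{r-1}$. By (\ref{dual}), $y_{i,r}$ is orthogonal to $e_{r-1}-e_{r+1}=\sum_jx_j\beta_{j,r}$. Finally $\ip{y_{i,r}}{e_r}>0$, since fundamental weights have positive inner products. Therefore
\begin{equation}\label{angle}
Py_{i,r}\in\mathbb R_{>0}\,e_r,\qquad \theta(e_r,e_{r+1})=\pi/h .
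\end{equation}

Both conditions of the theorem are symmetric in the three pairs $(i_k,a_k)$. We shall show that each is equivalent to the following one, in which $y_k$ abbreviates $y_{i_k,r_k}$.
\begin{enumerate}
\item[\emph{iii)}] \emph{After renumbering the pairs, there are $b\in\Cx$ and black nodes $(i_k,r_k)$ such that $a_k=bq^{r_k}$, $y_1+y_2+y_3=0$, and}
\begin{equation}\label{gaps}
0\leq r_2-r_1\leq h,\qquad 0\leq r_3-r_2\leq h .
\end{equation}
\end{enumerate}
Lemma \ref{translate} deals with ii). Proposition \ref{green} then computes the exponents of the root monomials, and lemma \ref{sign} determines their signs.

\begin{lemma}\label{translate}
Conditions ii) and iii) are equivalent.
\end{lemma}

\begin{proof}
Put $\kappa=\frac h\pi\theta(\lambda,e_0)$, and let $J$ be the set of $2h$ consecutive integers $r$ with $-h<r+\kappa\leq h$. Every $w^n\lambda_i$ equals $y_{i,r}$ for some $r\in J$, and then $\frac h\pi\theta(\lambda,y_{i,r})=r+\kappa$ by (\ref{angle}). Setting $b=aq^\kappa$, we see that ii) is condition iii) with (\ref{gaps}) replaced by the requirement that $r_1\leq r_2\leq r_3$ lie in $J$.

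Suppose they lie in $J$. The non-zero vectors $Py_k$ sum to zero, so they do not lie in an open half-plane. Hence the angular gaps between consecutive ones are at most $\pi$, which gives (\ref{gaps}).

Conversely, assume iii). If $r_3-r_1$ were $2h-1$ or $2h$, then $r_1+2h$ would be $r_3+1$ or $r_3$. By (\ref{chamber}), the vector $-y_2=y_1+y_3$ would then be $W$-conjugate to $\lambda_{i_1}+\lambda_{i_3}$. This is impossible, because the unique dominant weight conjugate to $-\lambda_{i_2}$ is fundamental. So $r_3-r_1\leq2h-2$, and adding a common even integer moves all the $r_k$ into $J$. This shift only changes $b$ and applies a power of $w$ to the $y_k$.
\end{proof}

\begin{proposition}\label{green}
Let $(i_1,r_1),\dots,(i_n,r_n)$ be black nodes, and put $y_k=y_{i_k,r_k}$. The monomial $\prod_kY_{i_k,r_k}$ is a product of integer powers of the $A_{j,t}$, with $(j,t)$ white, if and only if $\sum_ky_k=0$. In that case the exponent of $A_{j,t}$ is
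\begin{equation}\label{g}
g_j^t=\sum_{k:\,r_k<t}\ip{y_k}{\beta_{j,t}}=-\sum_{k:\,r_k>t}\ip{y_k}{\beta_{j,t}} .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{mesh}), the group homomorphism $Y_{i,r}\mapsto y_{i,r}$ sends each such $A_{j,t}$ to zero. So the condition is necessary.

Suppose that $\sum_ky_k=0$. The two sums in (\ref{g}) agree by (\ref{dual}). They define integers $g_j^t$, which vanish unless $\min r_k<t<\max r_k$. For black $(i,r)$, the exponent of $Y_{i,r}$ in $\prod A_{j,t}^{g_j^t}$ is
\[
g_i^{r-1}+g_i^{r+1}-\sum_{j\sim i}g_j^r .
\]
Insert the first sum in (\ref{g}) and consider the contribution of one index $k$. If $r_k>r$, there is none. If $r_k=r$, it is $\ip{y_k}{\beta_{i,r+1}}=\delta_{i,i_k}$. If $r_k<r$, it is
\[
\Big\langle y_k,\ \beta_{i,r-1}+\beta_{i,r+1}-\sum_{j\sim i}\beta_{j,r}\Big\rangle ;
\]
for $r_k=r-1$ the first term is absent, but it vanishes anyway by (\ref{dual}). This contribution is zero, as one sees by subtracting (\ref{mesh}) at $(i,r+1)$ from (\ref{mesh}) at $(i,r-1)$. Hence $\prod A_{j,t}^{g_j^t}=\prod_kY_{i_k,r_k}$. The exponents are unique by independence.
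\end{proof}

\begin{lemma}\label{sign}
Fix a black node $(i,r)$ and $t\in\Z$, and let $j$ run over the indices with $(j,t)$ white. The numbers $\ip{y_{i,r}}{\beta_{j,t}}$ are all $\geq0$ if and only if $\sin\frac{\pi(t-r)}h\geq0$. The same holds with $\leq$ in place of $\geq$.
\end{lemma}

\begin{proof}
Since $w$ is orthogonal,
\[
\ip{y_{i,r}}{\beta_{j,t}}=\ip{y_{i,r}}{(1-w)y_{j,t-1}}=\ip{(1-w^{-1})y_{i,r}}{y_{j,t-1}}=\ip{-\beta_{i,r-1}}{u_t\lambda_j}.
\]
This is the coefficient of $\alpha_j$ in the root $-u_t^{-1}\beta_{i,r-1}$, which does not depend on $j$. So no two of these numbers have opposite signs. Their sum with the positive weights $x_j$ is $\ip{y_{i,r}}{e_{t-1}-e_{t+1}}$. The vectors $e_{t\pm1}$ have equal length, so by (\ref{angle}) this sum is a positive multiple of
\[
\cos\frac{\pi(t-r-1)}h-\cos\frac{\pi(t-r+1)}h=2\sin\frac\pi h\,\sin\frac{\pi(t-r)}h .\qedhere
\]
\end{proof}

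\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{translate}, it remains to compare i) with iii). Consider three black nodes with $r_1\leq r_2\leq r_3$ and $y_1+y_2+y_3=0$. For every $t$, one of the two sums in (\ref{g}) has at most one term:
\[
g_j^t=\begin{cases}
\phantom{-}\ip{y_1}{\beta_{j,t}}&\text{if } r_1<t\leq r_2,\\
-\ip{y_3}{\beta_{j,t}}&\text{if } r_2\leq t<r_3,\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
By lemma \ref{sign}, these numbers are all non-negative exactly when $\sin(\pi\ell/h)\geq0$ for all integers $1\leq\ell\leq\max(r_2-r_1,r_3-r_2)$. That is,
\begin{equation}\label{key}
g_j^t\geq0\ \text{ for all white }(j,t)\quad\Longleftrightarrow\quad\text{(\ref{gaps}) holds.}
\end{equation}

Put $M=Y_{i_1,a_1}Y_{i_2,a_2}Y_{i_3,a_3}$. If iii) holds, then $M$ is a product of non-negative powers of the $A_{j,t}$, by proposition \ref{green} and (\ref{key}). Proposition \ref{occurs} gives i).

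If i) holds, then $M$ is a product of non-negative powers of root monomials, by (Q1) and (Q2). The sets
\begin{equation}\label{classes}
\{Y_{i,bq^r}:(i,r)\text{ black}\},\qquad b\in\Cx/q^{2\Z},
\end{equation}
partition the variables into classes. Each root monomial involves just one class, and those involving the class of $b$ are the $A_{j,bq^t}$ with $(j,t)$ white. So the expression for $M$ splits class by class. No class can contain exactly one of the three factors of $M$, by proposition \ref{green} with $n=1$. Hence all three lie in one class: $a_k=bq^{r_k}$ with $(i_k,r_k)$ black, and we may renumber so that $r_1\leq r_2\leq r_3$. Proposition \ref{green} now gives $y_1+y_2+y_3=0$ and $g_j^t\geq0$, and (\ref{key}) gives iii).
\end{proof}

\section{Outlook}\label{outlook}

Propositions \ref{occurs} and \ref{green} hold for any number of factors, so they also settle when $1$ occurs for an arbitrary tensor product of fundamental representations. Group the factors by the classes (\ref{classes}). Then $1$ occurs if and only if, within every class,
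\[
\sum_ky_k=0\qquad\text{and}\qquad\sum_{k:\,r_k<t}\ip{y_k}{\beta_{j,t}}\geq0\quad\text{for all white }(j,t).
\]
With three factors, each inequality involves a single weight and so reduces to a condition on an angle. This is why the Coxeter plane suffices to state Dorey's rule.

Like the original proof, this one concerns characters only. It shows that the rule is necessary for a three-fold tensor product to have a trivial submodule or quotient. It does not construct the corresponding homomorphisms, for which we refer to \cite{CP96,OS}.

\begin{thebibliography}{KKOP}

\bibitem[BC]{BC} M.~Brito and V.~Chari, \emph{On dominant $\ell$-weights and maps between Weyl modules for quantum affine $A_n$}, arXiv:2504.19313.

\bibitem[BCDS]{BCDS} H.~W.~Braden, E.~Corrigan, P.~E.~Dorey and R.~Sasaki, \emph{Affine Toda field theory and exact S-matrices}, Nucl. Phys. B 338 (1990), 689--746.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

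\bibitem[Br]{Br} H.~W.~Braden, \emph{A note on affine Toda couplings}, J. Phys. A 25 (1992), L15--L20.

\bibitem[CM]{CM} V.~Chari and A.~Moura, \emph{Characters and blocks for finite-dimensional representations of quantum affine algebras}, Int. Math. Res. Not. (2005), 257--298.

\bibitem[CP91]{CP91} V.~Chari and A.~Pressley, \emph{Quantum affine algebras}, Commun. Math. Phys. 142 (1991), 261--283.

\bibitem[CP96]{CP96} V.~Chari and A.~Pressley, \emph{Yangians, integrable quantum systems and Dorey's rule}, Commun. Math. Phys. 181 (1996), 265--302.

\bibitem[D]{D} P.~Dorey, \emph{Root systems and purely elastic S-matrices}, I and II, Nucl. Phys. B 358 (1991), 654--676, and B 374 (1992), 741--761.

\bibitem[FM]{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Commun. Math. Phys. 216 (2001), 23--57.

\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, Commun. Math. Phys. 384 (2021), 1351--1407.

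\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. 248 (1999), 163--205.

\bibitem[Fu]{Fu} R.~Fujita, \emph{Graded quiver varieties and singularities of normalized R-matrices for fundamental modules}, Selecta Math. 28 (2022); arXiv:1911.12693.

\bibitem[H]{H} D.~Hernandez, \emph{Monomials of $q$ and $q,t$-characters for non simply-laced quantum affinizations}, Math. Z. 250 (2005), 443--473; numbering as in arXiv:math/0404187.

\bibitem[HL]{HL} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. 701 (2015), 77--126; numbering as in arXiv:1109.0862.

\bibitem[KKOP]{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Simply-laced root systems arising from quantum affine algebras}, Compos. Math. 158 (2022), 168--210.

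\bibitem[LP]{LP} B.~Leclerc and P.-G.~Plamondon, \emph{Nakajima varieties and repetitive algebras}, Publ. RIMS 49 (2013), 531--561.

\bibitem[OS]{OS} S.-j.~Oh and T.~Scrimshaw, \emph{Categorical relations between Langlands dual quantum affine algebras: exceptional cases}, Commun. Math. Phys. 368 (2019), 295--367.

\bibitem[St]{St} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math. Soc. 91 (1959), 493--504.

\bibitem[YZ]{YZ} C.~A.~S.~Young and R.~Zegers, \emph{Dorey's rule and the $q$-characters of simply-laced quantum affine algebras}, Commun. Math. Phys. 302 (2011), 789--813; arXiv:0910.4477.

\end{thebibliography}

\end{document}
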